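\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Corotational Harmonic Map Heat Flow]{A short proof of global existence and convergence for the higher-degree corotational harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson and Roxanas proved that for $m\ge4$, an $m$-corotational harmonic map heat flow from $\R^2$ to $\mathbb S^2$ of degree $m$, with at most three times the harmonic map energy, is globally smooth and converges to a harmonic map. We give an elementary proof, valid for $m\ge3$. It consists of a pointwise bound for $u_r+\frac mr\sin u$, found by solving a linear ODE, and a weighted energy estimate for the same quantity. Bubbling analysis, modulation theory, stability theorems and the maximum principle are not used. For $m\ge2$ the same argument gives global existence, as well as decay of degree zero solutions below twice the harmonic map energy.
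\end{abstract}

\maketitle
\tableofcontents

%------------------------------
\section{Introduction and Results}

For maps $\bu(t,\cdot):\R^2\to\mathbb S^2\subset\R^3$, the harmonic map heat flow of Eells and Sampson \cite{ES} reads
\[
  \bu_t=\Delta\bu+|\nabla\bu|^2\bu,\qquad \bu(0,\cdot)=\bu_0 .
\]
It dissipates the Dirichlet energy $\E(\bu)=\frac12\int_{\R^2}|\nabla\bu|^2dx$. This energy is scale invariant, so a bound on it does not stop a solution from concentrating a harmonic map at a point \cite{St,Q}. Concentration in finite time does occur for maps which wind once around an axis of symmetry \cite{CDY,RS}. For maps of the disc which wind more than once, it was excluded in \cite{GS} under pointwise conditions on the data, and recently in \cite{Sa} without them.

We fix an integer $m\ge1$ and consider \emph{$m$-corotational} maps
\[
  \bu=(\cos m\theta\,\sin u,\ \sin m\theta\,\sin u,\ \cos u),\qquad u=u(t,r),
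\]
where $(r,\theta)$ are polar coordinates. The flow becomes
\begin{equation}\label{hmhf}
  u_t=u_{rr}+\frac1r u_r-\frac{m^2}{2r^2}\sin 2u,\qquad u(0,\cdot)=u_0,
\end{equation}
and $\E(\bu)=2\pi E(u)$, with
\[
  E(u)=\frac12\int_0^\infty\Big(u_r^2+\frac{m^2}{r^2}\sin^2u\Big)r\,dr .
\]
The harmonic maps going from $\pi$ at $r=0$ to $0$ at $r=\infty$ are
\[
  Q^s(r)=Q(r/s),\quad s>0,\qquad Q(r)=\pi-2\arctan(r^m),
\]
and they have energy $E(Q)=2m$. Following Gustafson and Roxanas \cite{GR}, we work in the below-threshold and above-threshold classes
\begin{align*}
  E_0&=\{u \;|\; E(u)<2E(Q),\ u(0)=0,\ u(\infty)=0\},\\
  E_1&=\{u \;|\; E(u)\le 3E(Q),\ u(0)=\pi,\ u(\infty)=0\}.
\end{align*}
The lower bound $E(u)\ge E(Q)$ is automatic in $E_1$. Norms are taken on $(0,\infty)$ with the measure $r\,dr$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_{(R)}$ for the $L^2$ norm on $(0,R)$, and
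\[
  \|w\|_{X^2}^2=\|w_r\|^2+m^2\|w/r\|^2 .
\]

The first theorem covers both classes, and contains \cite[Theorem 1.1]{GR}.

\begin{theorem}\label{thm1}
Let $m\ge2$ and $u_0\in E_0\cup E_1$. Then \eqref{hmhf} has a unique solution in the energy class, and it is global and smooth for $t>0$. As $t\to\infty$,
\begin{enumerate}
\item if $u_0\in E_0$, then $\|u(t)\|_{X^2}+\|u(t)\|_{L^\infty}\to0$;
\item if $u_0\in E_1$, then $E(u(t))\to E(Q)$.
\end{enumerate}
\end{theorem}

For $u_0\in E_1$ one may ask whether the solution settles on a single harmonic map. Gustafson, Nakanishi and Tsai \cite{GNT} showed that it does when $m\ge3$ and $E(u_0)-E(Q)$ is small. The main theorem of \cite{GR} (Theorem 1.3 there) removes the smallness condition when $m\ge4$. We prove it in the following form.

\begin{theorem}\label{thm2}
Let $m\ge3$ and $u_0\in E_1$. Then the unique solution of \eqref{hmhf} is global and smooth for $t>0$, and there is $s>0$ such that, as $t\to\infty$,
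\[
  \|u(t)-Q^s\|_{X^2}+\|u(t)-Q^s\|_{L^\infty}\to0 .
\]
Moreover $\|r^{1-m}(u(t)-Q^s)\|=O(t^{1-m/2})$.
\end{theorem}

\noindent{\it Remarks:}
\begin{itemize}
\item $\|u-Q^s\|_{X^2}^2$ controls both $E(u-Q^s)$ and the Dirichlet energy of the difference of the corresponding maps into $\R^3$.
\item Neither range of $m$ can be enlarged. In $E_1$ there is finite-time blow-up for $m=1$ \cite{RS}, and for $m=2$ the scale need not converge \cite{GNT}.
\end{itemize}

The proof in \cite{GR} begins with Qing's description \cite{Q} of a singularity. It evolves the body map using the below-threshold theorem, which is obtained there by concentration-compactness. It then controls the bubble by modulation, and appeals to \cite{GNT} for large times. Since then, corotational solutions of arbitrary finite energy have been classified by Kim and Merle \cite{KM} for $m\ge3$, and by Jeong and Kim \cite{JK} for $m=2$. Both works carry out a modulation analysis starting from the bubble decomposition of Jendrej and Lawrie \cite{JL}. Their theorems are far more general than ours, and include the global existence and convergence statements above. The contribution of this paper is the proof, whose only outside input is the classical local theory.

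We never split the solution into a harmonic map and a remainder. We work instead with
\begin{equation}\label{q}
  q:=u_r+\frac mr\sin u,
\end{equation}
which vanishes when $u=Q^s$. There are two estimates.
\begin{enumerate}
\item The energy bound prevents $\cos u$ from falling from $1$ to $-1$ as $r$ increases. This lets us solve \eqref{hmhf} as a linear ODE for $q$, and gives $\|q\|_{L^\infty}\lesssim\|u_t\|$. By dissipation, $\|q\|_{L^\infty}^2$ is integrable in time.
\item The function $r^{1-m}q$ solves a heat equation whose potential is at most a multiple of $q^2$. An energy estimate then gives $\int_t^T\|r^{1-m}u_t\|^2\,d\tau\lesssim t^{1-m}$, where $T$ is the lifespan.
\end{enumerate}
The second estimate rules out concentration in finite time. For $m\ge3$ it also makes $\|r^{1-m}u_t\|$ integrable at $t=\infty$, so that $u$ converges.

Several of the ideas have a history. The function $q$ is the corotational case of the generalized Hasimoto transform \cite{CSU}. Its evolution equation was used near harmonic maps in \cite{GKT,GGT,GNT}, and in linearized form in \cite{GR}. Geometrically, $q$ is the anti-holomorphic part of $d\bu$, for a suitable orientation. Topping \cite{T} bounded this part by the tension field when its energy is small, and deduced convergence of the flow. Its boundedness along the flow is exploited in \cite{SW}, and in \cite{HLS} up to the energy of one bubble. Using the dissipation to control the distance from harmonic maps is also central to \cite{KM}. A localized form of the topological energy bound appears in \cite[Lemma 2.1]{GR}, and our decay argument is that of Nash \cite{N}. What we add is the non-perturbative ODE argument for (1), and the observation that (2) can replace all analysis of the scale.

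%------------------------------
\section{Heat Flow Below and Above Threshold: Global Existence}\label{sec2}

This section contains the two estimates and the proof of Theorem~\ref{thm1}. Throughout, $m\ge2$ and $u_0\in E_0\cup E_1$.

\subsection{Analytical ingredients}

\subsubsection{Energy properties of maps in $E_0$ and $E_1$}

Expanding the square in \eqref{q} gives
\begin{equation}\label{bog}
  E(u)=\tfrac12\|q\|^2\ \text{ in }E_0,\qquad
  E(u)=E(Q)+\tfrac12\|q\|^2\ \text{ in }E_1 .
\end{equation}
So in both classes $\|q\|^2\le8m$. We also have
\[
  q^2=\Big(u_r-\frac mr\sin u\Big)^2-\frac{4m}r(\cos u)_r\ \ge\ -\frac{4m}r(\cos u)_r,
\]
and therefore
\begin{equation}\label{drop}
  \cos u(r_1)-\cos u(r_2)\le\frac1{4m}\|q\|^2\qquad\text{whenever } r_1<r_2 .
\end{equation}

Next, let $w$ have finite energy and $w(\infty)=0$. Then
\[
  \sin^2w(r)\le2\int_0^\infty|\sin w|\,|w_r|\,dr\le\frac2mE(w).
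\]
If $E(w)<m/2$, continuity forces $|w|<\pi/2$, so that $|w|\le\frac\pi2|\sin w|$. Thus
\begin{equation}\label{small}
  E(w)<m/2\quad\Longrightarrow\quad\|w\|_{X^2}^2+\|w\|_{L^\infty}^2\lesssim E(w).
\end{equation}

\subsubsection{Local well-posedness}

We use Struwe's local theory \cite{St}, in the form recorded for corotational maps of $\R^2$ in \cite[Section 2.1]{JL}; see also \cite{LW}. It holds for every $m\ge1$.

\begin{proposition}\label{lwp}
If $E(u_0)<\infty$, then \eqref{hmhf} has a unique solution in the energy class on a maximal interval $[0,T)$. It has the same limits as $u_0$ at $r=0$ and $r=\infty$, the map $\bu$ is smooth on $(0,T)\times\R^2$, and
\begin{equation}\label{diss}
  E(u(t_2))+\int_{t_1}^{t_2}\|u_t\|^2\,dt=E(u(t_1)),\qquad 0\le t_1\le t_2<T .
\end{equation}
If $T<\infty$, there is $\epsilon_0>0$ such that for every $R>0$,
\begin{equation}\label{crit}
  \limsup_{t\to T}\ \big(\|u_r(t)\|_{(R)}+\|r^{-1}\sin u(t)\|_{(R)}\big)\ge\epsilon_0 .
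\end{equation}
\end{proposition}

Only the origin appears in \eqref{crit}, since by symmetry a disc of radius $\delta$ at distance $d$ from the origin holds a fraction $O(\delta/d)$ of the energy.

The smoothness of $\bu$ fixes the behaviour of $u$ at $r=0$. The function $e^{im\theta}\sin u$ is smooth on $(0,T)\times\R^2$, and polynomials of degree less than $m$ have no $m$-th angular Fourier mode. By Taylor's theorem, $\sin u$ is $r^m$ times a smooth function on $(0,T)\times[0,\infty)$. The same is then true of $u-u(t,0)$, which equals $\pm\arcsin(\sin u)$ near $r=0$. Hence
\begin{equation}\label{fg}
  f:=r^{1-m}q\quad\text{and}\quad g:=r^{1-m}u_t\quad\text{are smooth up to } r=0 .
\end{equation}

\subsubsection{Equations for $q$}

Rewriting \eqref{hmhf} in terms of $q$, and differentiating \eqref{q} in time, we get
\begin{equation}\label{sys}
  u_t=q_r+\frac{1-m\cos u}{r}\,q,\qquad q_t=\p_ru_t+\frac{m\cos u}{r}\,u_t .
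\end{equation}

We first dispose of the borderline energy. Suppose $\|q(t_0)\|^2=8m$ for some $t_0\in(0,T)$. By \eqref{bog} and \eqref{diss}, $u_t\equiv0$ on $(0,t_0]$, so at time $t_0$ we have $q_r=\frac{m\cos u-1}{r}q$. The coefficient is positive for large $r$, so a nonzero solution of this linear ODE cannot lie in $L^2$. Thus $q(t_0)=0$, a contradiction.

After restarting the flow at a positive time, we may therefore assume that $\bu$ is smooth on $[0,T)\times\R^2$, and that for some $\eta\in(0,1)$,
\begin{equation}\label{eta}
  \|q(t)\|^2\le8m(1-\eta),\qquad 0\le t<T .
\end{equation}
From now on, implicit constants depend only on $m$ and $\eta$, unless indicated.

\subsection{The pointwise estimate}

\begin{lemma}\label{point}
For $0\le t<T$ we have $\|q(t)\|_{L^\infty}\lesssim\|u_t(t)\|$. Consequently, by \eqref{diss},
\begin{equation}\label{L2Linf}
  \int_0^T\|q\|_{L^\infty}^2\,dt\lesssim1 .
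\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and let
\[
  \rho:=\inf\{r>0\;|\;\cos u(r)>1-\eta\}\in[0,\infty),\qquad \sigma(r):=\operatorname{sgn}(r-\rho).
\]
For $r<\rho$ we have $\cos u\le1-\eta$ by definition. For $r>\rho$ we have $\cos u\ge-1+\eta$, by \eqref{drop} and \eqref{eta}. In both cases $|\cos u+\sigma|\ge\eta$. Since $|\cos u-\sigma|\,|\cos u+\sigma|=\sin^2u$, it follows that
\[
  \int_0^\infty|\cos u-\sigma|\,\frac{dr}r\le\frac1\eta\int_0^\infty\sin^2u\,\frac{dr}r\le\frac{2E(u)}{m^2\eta}\le\frac{12}{m\eta}.
\]
So the integrating factor
\[
  \mu(r):=\exp\Big(-m\int_0^r\big(\cos u(y)-\sigma(y)\big)\frac{dy}y\Big)
\]
lies between $e^{-12/\eta}$ and $e^{12/\eta}$. The first equation of \eqref{sys} now reads
\[
  (r^{1+m}\mu q)_r=r^{1+m}\mu u_t\quad(r<\rho),\qquad
  (r^{1-m}\mu q)_r=r^{1-m}\mu u_t\quad(r>\rho).
\]
Integrate the former from $0$ and the latter from $\infty$. There are no boundary terms, because $q$ is bounded near $0$ and tends to zero along a sequence $r\to\infty$. By the Cauchy--Schwarz inequality,
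\begin{align*}
  |q(r)|&\lesssim r^{-1-m}\int_0^r y^{1+m}|u_t(y)|\,dy\le\frac{\|u_t\|}{\sqrt{2m+2}}&&(r<\rho),\\
  |q(r)|&\lesssim r^{m-1}\int_r^\infty y^{1-m}|u_t(y)|\,dy\le\frac{\|u_t\|}{\sqrt{2m-2}}&&(r>\rho).\qedhere
\end{align*}
\end{proof}

\subsection{The weighted energy estimate}

Recall $f$ and $g$ from \eqref{fg}.

\begin{proposition}\label{weight}
For $0<t<T$,
\begin{equation}\label{main}
  \|f(t)\|^2+\int_t^T\|g(\tau)\|^2\,d\tau\lesssim t^{1-m}.
\end{equation}
\end{proposition}

\begin{proof}
Put $b:=m(1-\cos u)\in[0,2m]$. Then \eqref{sys} becomes
\begin{equation}\label{sys2}
  g=f_r+\frac brf,\qquad f_t=g_r+\frac{2m-1-b}{r}\,g .
\end{equation}
Eliminating $g$,
\[
  f_t=f_{rr}+\frac{2m-1}rf_r+\frac{rb_r+(2m-2)b-b^2}{r^2}f .
\]
Since $rb_r=mrq\sin u-m^2\sin^2u$ and $b^2+m^2\sin^2u=2mb$, this is
\[
  f_t=f_{rr}+\frac{2m-1}rf_r-\frac{2b}{r^2}f+\frac{m\sin u}{r}\,qf .
\]
Multiplying by $2rf$ gives
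\begin{equation}\label{local}
  r\,\p_tf^2+2rf_r^2+\frac{4b}rf^2=\p_r\big(2rff_r+(2m-2)f^2\big)+2mq\sin u\,f^2 .
\end{equation}

We integrate \eqref{local} over $[t_1,t_2]\times(0,\infty)$, with $t_2<T$. This is justified as follows. Near $r=0$ every term is bounded, by \eqref{fg} and because $bf/r=g-f_r$. For $r\ge1$ we have $|f|\le|q|$ and $|f_r|\le|u_t|+2m|q|$, so $f$ and $f_r$ are square integrable in space-time. In particular, the time integral of the flux $2rff_r+(2m-2)f^2$ tends to zero along a sequence $r\to\infty$. The flux at $r=0$ contributes $-(2m-2)f(t,0)^2\le0$ to the right side. For the last term we use $m\sin^2u\le2b$, which gives
\[
  2m|q\sin u|\le\frac{2b}r+mrq^2 .
\]
Setting
\[
  A:=\|f\|^2,\qquad D:=\int_0^\infty\Big(f_r^2+\frac b{r^2}f^2\Big)r\,dr,
\]
we conclude that $A$ is locally absolutely continuous, and that
\begin{equation}\label{ode}
  A'+2D\le m\|q\|_{L^\infty}^2A .
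\end{equation}

We need two lower bounds for $D$. First, $\|g\|^2\le4mD$ by \eqref{sys2}. Second, let $k=m-1\ge1$, so that $r^kf=q\in L^2$. Integration by parts and H\"older's inequality give
\[
  A=-\int_0^\infty ff_r\,r^2dr\le\|rf\|\,\|f_r\|\le\|f\|^{1-1/k}\|q\|^{1/k}D^{1/2}.
\]
Hence $A^{1+1/k}\lesssim D$.

Now let $B(t):=A(t)\exp\big(-m\int_0^t\|q\|_{L^\infty}^2d\tau\big)$. By \eqref{L2Linf}, $B$ is comparable to $A$, and \eqref{ode} yields
\[
  -B'\gtrsim D\gtrsim B^{1+1/k}.
\]
So $B$ is nonincreasing, and $(B^{-1/k})'\gtrsim1$ while $B>0$. Therefore $B(t)\lesssim t^{-k}$, and $\int_t^TD\,d\tau\lesssim B(t)\lesssim t^{-k}$.
\end{proof}

\subsection{No concentration in finite time}

Suppose $T<\infty$. Let $T/2\le t_1<t<T$ and $R\le1$. For $r<R$ we have $|q|\le R|f|$ and $|u_t|/r\le|g|$. So by \eqref{main}, with $C$ depending also on $T$,
\begin{align*}
  \|q(t)\|_{(R)}&\le CR,\\
  \|r^{-1}\sin u(t)\|_{(R)}&\le\|r^{-1}\sin u(t_1)\|_{(R)}+\int_{t_1}^t\|g\|\,d\tau\\
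  &\le\|r^{-1}\sin u(t_1)\|_{(R)}+C\sqrt{T-t_1}.
\end{align*}
Choosing first $t_1$ close to $T$, and then $R$ small, makes both bounds as small as we please, uniformly in $t\in(t_1,T)$. Since $|u_r|\le|q|+\frac mr|\sin u|$, this contradicts \eqref{crit}. Hence $T=\infty$.

\subsection{Decay of the excess energy}

By \eqref{diss},
\begin{equation}\label{delta}
  \delta(t):=\Big(\int_t^\infty\|u_t\|^2\,d\tau\Big)^{1/2}\to0\qquad\text{as }t\to\infty .
\end{equation}

\begin{lemma}\label{decay}
$\|q(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The two equations \eqref{sys} combine to give
\[
  \tfrac12\p_tq^2+u_t^2=\tfrac1r\p_r(rqu_t).
\]
Let $\psi_R(r)=\psi(r/R)$, where $0\le\psi\le1$ is smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Note that $\|\p_r\psi_R\|$ does not depend on $R$. Integrate the identity against $\psi_R\,r\,dr$. The flux at infinity vanishes as before, since $q$ and $u_t$ are square integrable over finite time intervals. By Lemma~\ref{point},
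\[
  \frac12\frac d{dt}\int_0^\infty\psi_Rq^2\,r\,dr\le\|\p_r\psi_R\|\,\|q\|_{L^\infty}\|u_t\|\lesssim\|u_t\|^2 .
\]
Thus for $t>t_1$,
\[
  \|q(t)\|^2\le(2R)^{2m-2}\|f(t)\|^2+\int_R^\infty q(t_1)^2\,r\,dr+C\delta(t_1)^2 .
\]
Let $t\to\infty$ using \eqref{main}, then $R\to\infty$, and finally $t_1\to\infty$.
\end{proof}

By \eqref{bog}, $E(u(t))$ tends to $0$ if $u_0\in E_0$, and to $E(Q)$ if $u_0\in E_1$. Together with \eqref{small}, this proves Theorem~\ref{thm1}. \hfill$\Box$

%------------------------------
\section{Heat Flow Above Threshold: Convergence}

We now prove Theorem~\ref{thm2}. Let $m\ge3$ and $u_0\in E_1$. By Section~\ref{sec2}, the solution is global and smooth, and $\|q(t)\|\to0$.

\subsection{Existence of a limit}

Apply the Cauchy--Schwarz inequality and \eqref{main} on each interval $[2^jt,2^{j+1}t]$. Since $m>2$,
\[
  \int_t^\infty\|r^{1-m}u_t\|\,d\tau\lesssim\sum_{j\ge0}(2^jt)^{1-m/2}\lesssim t^{1-m/2}.
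\]
Also $r^{1-m}(u(t)-\pi)\in L^2$, because $u(t)$ is bounded and $u(t)-\pi=O(r^m)$ at the origin. So there is a function $u_\infty$ with
\begin{equation}\label{limit}
  r^{1-m}(u_\infty-\pi)\in L^2,\qquad\|r^{1-m}(u(t)-u_\infty)\|\lesssim t^{1-m/2}.
\end{equation}
As $\|u_r(t)\|$ is bounded, $u(t)\to u_\infty$ locally uniformly on $(0,\infty)$. Passing to the limit in \eqref{q} gives
\[
  \p_ru_\infty+\frac mr\sin u_\infty=0 .
\]
The solutions of this ODE are the constants in $\pi\mathbb Z$ and the functions $2\pi j\pm Q^s$, with $j\in\mathbb Z$ and $s>0$. The first part of \eqref{limit} forces $u_\infty(0)=\pi$. Hence $u_\infty$ is $Q^s$, $\pi$, or $2\pi-Q^s$.

\subsection{No escape to spatial infinity}

In the last two cases $u_\infty\ge\pi$ everywhere, so that $\|u_\infty\|_{(R)}\ge R$ for all $R$. On the other hand, for $t>t_1$, \eqref{limit} and \eqref{delta} give
\begin{align*}
  \|u_\infty\|_{(R)}&\le\|u_\infty-u(t)\|_{(R)}+\|u(t)-u(t_1)\|+\|u(t_1)\|_{(R)}\\
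  &\le CR^{m-1}t^{1-m/2}+\sqrt t\,\delta(t_1)+\|u(t_1)\|_{(R)} .
\end{align*}
For fixed $t_1$ the last term is $o(R)$ as $R\to\infty$, because $u(t_1,\infty)=0$. Fix $N>0$, set $t=NR^2$, divide by $R$, and let $R\to\infty$. We obtain
\[
  1\le CN^{1-m/2}+\sqrt N\,\delta(t_1).
\]
Letting $t_1\to\infty$ and then $N\to\infty$ gives a contradiction. Therefore $u_\infty=Q^s$ for some $s>0$, and \eqref{limit} is the rate stated in the theorem.

\subsection{Completion of the proof}

The pair $(u_r,\frac mr\sin u)$ is bounded in $L^2\times L^2$, and converges to $(Q^s_r,\frac mr\sin Q^s)$ in the sense of distributions, hence weakly. Its squared norm $2E(u(t))$ tends to $2E(Q^s)$, so the convergence is strong. Put $w=u-Q^s$. Then $\|w_r\|\to0$, and
\[
  \sin w=(\sin u-\sin Q^s)\cos Q^s+(\cos Q^s-\cos u)\sin Q^s .
\]
After division by $r$, the first term tends to zero in $L^2$ by the strong convergence, and the second by dominated convergence. Thus $E(w(t))\to0$, and \eqref{small} gives $\|w(t)\|_{X^2}+\|w(t)\|_{L^\infty}\to0$. This proves Theorem~\ref{thm2}. \hfill$\Box$

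\end{document}
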